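\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\sd}{\,\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Extreme increments of the argument of the zeta-function]{Extreme increments of the argument of the Riemann zeta-function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Inoue, Kobayashi, and Toma on extreme values of $S(t+h)-S(t)$ under the Riemann Hypothesis.
The proof also reduces the error term, both in that theorem and in its application to $r$-gaps between zeros.
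\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of results}}

Let $S(t)=\frac1\pi\Im\log\zeta(\frac12+\ii t)$, where the logarithm is continued horizontally from $+\infty$.
Let $N(t)$ count, with multiplicity, the zeros $\rho=\beta+\ii\gamma$ of $\zeta$ with $0<\gamma<t$.
At an ordinate of a zero, both functions are defined as the mean of their one-sided limits.
The Riemann--von Mangoldt formula gives
\begin{equation}\label{RvM}
N(t+h)-N(t)=\frac{h}{2\pi}\log t+S(t+h)-S(t)+O\Big(h+\frac1t\Big)
\end{equation}
for $t\ge2$ and $0<h\le 1$.
Thus an extreme increment of $S$ marks a short interval with unusually many or unusually few zeros.

Under the Riemann Hypothesis (RH), these increments take values of both signs and of size $\gg\sqrt{h\log T}$ on $[T,2T]$, provided that $1/\log T\ll h\ll1/\log\log T$.
This is an unpublished result of Selberg, for which Tsang \cite{Ts} supplied a proof.
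Inoue, Kobayashi, and Toma \cite[Theorem 1]{IKT} obtained the asymptotic constant $1/\sqrt\pi$.
More precisely, they proved inequality \eqref{main} below, in the same range of $h$, with
\begin{equation}\label{oldE}
E\ll\sqrt{h\log\log T}+\min\Bigg\{\sqrt{\frac{\log^3(h\log T)}{h\log T}},\ \frac{(\log\log T)^{3/2}}{h^{3/2}\log T}\Bigg\}.
\end{equation}
We know of no other proof of their theorem.
Our purpose is to give a simpler one, which yields the following slightly stronger statement.

\begin{theorem}\label{T1}
Assume RH. There are absolute constants $C,c>0$ with the following property.
If $T$ is large, $C/\log T\le h\le c/\log\log T$, and $H=h\log T$, then for each choice of sign
\begin{equation}\label{main}
\sup_{T\le t\le2T}\{\pm(S(t+h)-S(t))\}\ge(1-E)\sqrt{\frac h\pi\log T},
\end{equation}
where
\begin{equation}\label{newE}
E\ll h\log H+\sqrt{\frac{\log H}{H}}.
\end{equation}
\end{theorem}

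To see that \eqref{newE} implies \eqref{oldE}, write $\ell=\log\log T$. We may suppose that $1\le\log H\le\ell$ and $h\ell\le1$.
Then $h\log H\le\sqrt{h\ell}$.
The term $\sqrt{(\log H)/H}$ is at most the first entry of the minimum in \eqref{oldE}.
It is also at most $\ell/\sqrt H$, which is the geometric mean of $\sqrt{h\ell}$ and the second entry.

We turn to the application to zeros.
List the positive ordinates as $\gamma_1\le\gamma_2\le\cdots$, and put
\[
\lambda_r=\limsup_{n\to\infty}\frac{\gamma_{n+r}-\gamma_n}{2\pi r/\log\gamma_n},\qquad
\mu_r=\liminf_{n\to\infty}\frac{\gamma_{n+r}-\gamma_n}{2\pi r/\log\gamma_n}.
\]
Selberg announced that $\lambda_r-1$ and $1-\mu_r$ are $\gg r^{-1/2}$ under RH.
Conrey and Turnage-Butterbaugh \cite{CTB} proved this with explicit constants, and Inoue \cite{In} improved the constants that are valid for all $r$.
Zhao \cite{Zh} has recently shown that bounds of this order hold for a positive proportion of the gaps.
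For large $r$, the constant $\sqrt2$ was reached in \cite[Theorem 2]{IKT}, with an error $O((\log r)^{3/2}/r)$.
Theorem \ref{T1} saves a factor $\log r$ in this error.

\begin{theorem}\label{T2}
Assume RH. There is an absolute constant $C_1>0$ such that, for all large $r$,
\[
\lambda_r\ge1+\sqrt{\frac2r}-C_1\frac{\sqrt{\log r}}{r},\qquad
\mu_r\le1-\sqrt{\frac2r}+C_1\frac{\sqrt{\log r}}{r}.
\]
\end{theorem}

Like \cite{IKT}, we use the resonance method of Montgomery and Odlyzko \cite{MO} and Soundararajan \cite{So}.
It bounds the supremum from below by a ratio of two quadratic forms in the coefficients $f(n)$, $n\le L$, of a resonator.
The main work in \cite{IKT} is to control the truncation $n\le L$.
This is done there by Rankin's trick, with a damping factor in $f$, a lower cut-off on the primes, and three prime sums that are evaluated asymptotically and balanced against each other.

We take the resonator of \cite{IKT} without the damping factor and the lower cut-off.
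Our main observation is that the truncated ratio is then \emph{exactly} a multiple of the mean of $\log n$ over $n\le L$ with weights $|f(n)|^2$; see \eqref{identity}.
A variance bound shows that this mean is close to $\log L$.
The resonator has one parameter, only one prime sum has to be evaluated asymptotically, and Mertens' estimates take the place of the prime number theorem.

The observation has a precursor in work on the \emph{limitations} of the method, where the relation $\sum_{k\mid n}\Lambda(k)=\log n$ is used to bound the ratio from above; see \cite{CGG}, \cite{GTT}, and \cite[Theorem 3]{IKT}.
Our $f$ is modelled on the case of equality in the last of these arguments, which adapts one from \cite{So}.
We neither use nor reprove those upper bounds.

Section \ref{S2} records the passage from $S(t)$ to gaps, which is needed only for Theorem \ref{T2}.
The whole proof of Theorem \ref{T1} is in Sections \ref{S3} and \ref{S4}, and Theorem \ref{T2} is deduced in Section \ref{S5}.
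All implied constants are absolute.

\section{\textbf{From increments of $S(t)$ to gaps between zeros}}\label{S2}

The following is a crude form of the criterion in \cite{In} and \cite[Proposition 1]{IKT}.

\begin{proposition}\label{P1}
Fix an integer $r\ge1$ and a number $\theta>0$, and put $h=2\pi r\theta/\log T$. Suppose that
\[
\sup_{T\le t\le2T}\{\pm(S(t+h)-S(t))\}\ge\pm r(1-\theta)+2
\]
for all large $T$.
Then $\mu_r\le\theta$ in the case of the upper sign, and $\lambda_r\ge\theta$ in the case of the lower sign.
\end{proposition}

\begin{proof}
By \eqref{RvM}, for each large $T$ there is $t\in[T,2T]$ with $\pm(N(t+h)-N(t)-r)\ge1$.
For the upper sign, $[t,t+h]$ contains at least $r+1$ ordinates, so the first of them satisfies $\gamma_{n+r}-\gamma_n\le h$.
For the lower sign, $(t,t+h)$ contains at most $r-1$ ordinates, so $\gamma_{n+r}-\gamma_n\ge h$ for the largest $n$ with $\gamma_n\le t$.
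In both cases $\log\gamma_n\sim\log T$ as $T\to\infty$, and the assertion follows.
\end{proof}

\section{\textbf{Resonance method}}\label{S3}

Let $T$ be large, $L=T/(\log T)^2$, and $0<h\le1$. Fix a sign and define
\[
F(z)=\pm\frac1{\pi\ii}\Big(\log\zeta\big(\tfrac12+\ii(z+h)\big)-\log\zeta\big(\tfrac12+\ii z\big)\Big).
\]
Under RH, this function is holomorphic for $\Re z>0$, $\Im z<0$.
It extends continuously to $[T,2T]$ apart from finitely many logarithmic singularities, and away from these points
\[
\Re F(t)=\pm(S(t+h)-S(t)).
\]
In the half-plane $\Im z<-\frac12$ it is given by the absolutely convergent series
\begin{equation}\label{defa}
F(z)=\sum_{k\ge2}a(k)k^{-\ii z},\qquad a(k)=\pm\frac{\Lambda(k)}{\sqrt k\log k}\cdot\frac{k^{-\ii h}-1}{\pi\ii}.
\end{equation}
Set $a(1)=0$. For an arithmetic function $f$ with $f(1)\neq0$, put
\[
Q(f)=\sum_{km\le L}a(k)f(m)\overline{f(km)}\Big/\sum_{n\le L}|f(n)|^2.
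\]

\begin{proposition}\label{P2}
Assume RH. Uniformly in $f$ and $h$,
\[
\sup_{T\le t\le2T}\{\pm(S(t+h)-S(t))\}\ge\Re Q(f)+O\Big(\frac{\log T}T\Big).
\]
\end{proposition}

This is essentially \cite[Proposition 2]{IKT}.
We prove it directly by a contour shift of the kind used by Selberg and Tsang \cite{Ts}.
Our weight is a power of the Fej\'er kernel instead of a Gaussian, so that the off-diagonal terms vanish.
We shift only the segment $[T,2T]$, so that the pole of $\zeta$ plays no part.

\subsection{Preliminaries}

We need one classical fact about $\zeta$ \cite[Theorems 9.2 and 9.6(B)]{Ti}.
For $s=\sigma+\ii t$ with $-1\le\sigma\le2$ and $t$ large,
\[
\log\zeta(s)=\sum_{|t-\gamma|\le1}\log(s-\rho)+O(\log t),
\]
where the sum has $O(\log t)$ terms and $|\Im\log(s-\rho)|\le\pi$. In particular,
\begin{equation}\label{classical}
S(t)\ll\log t,\qquad\int_{1/2}^2|\log\zeta(\sigma+\ii t)|\sd\sigma\ll\log t.
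\end{equation}

Let $\Omega$ be the set of $z$ with $-\frac32\le\Im z\le0$ and $\Re z\notin(T,2T)$.

\begin{lemma}\label{kernel}
There is an entire function $K$, nonnegative on $\mathbb R$, such that
\begin{equation}\label{decay}
K(z)\ll T^{-5/2}|z-3T/2|^{-2}\qquad(z\in\Omega),
\end{equation}
and such that, for all positive integers $u,n$ with $n\le L$ and all $y\in[-\frac32,0]$,
\begin{equation}\label{orth}
\int_{\Im z=y}K(z)\Big(\frac nu\Big)^{\ii z}\sd z=
\begin{cases}1&\text{if }u=n,\\0&\text{if }u\ne n.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Take
\[
K(z)=\kappa\Big(\frac{\sin w}w\Big)^{2J},\qquad w=\frac{20}T\Big(z-\frac{3T}2\Big),\qquad J=\lceil\log T\rceil,
\]
where $\kappa>0$ is chosen so that $\int_{\mathbb R}K=1$.
Since $K(t)\ge\kappa/2$ for $|t-3T/2|\le1$, we have $\kappa\le1$.
On $\Omega$ we have $|w|\ge10$ and $|\sin w|\le e^{30/T}$.
Hence $K(z)\ll10^{-2J}|w|^{-2}\le T^{-9/2}|w|^{-2}$ there, which gives \eqref{decay}.

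As $(\sin w)/w=\frac12\int_{-1}^1e^{\ii wv}\sd v$, the Fourier transform $\int_{\mathbb R}K(t)e^{\ii\xi t}\sd t$ vanishes for $|\xi|>40J/T$.
If $u\ne n$, then $|\log(n/u)|\ge\log(1+1/L)>40J/T$.
This proves \eqref{orth} for $y=0$, and Cauchy's theorem gives it for the other values of $y$.
\end{proof}

\subsection{Proof of Proposition \ref{P2}}

We may suppose that $\sum_{n\le L}|f(n)|^2=1$. Consider the entire function
\[
W(z)=K(z)\sum_{m,n\le L}f(m)\overline{f(n)}\Big(\frac nm\Big)^{\ii z}.
\]
On the real line, $W(t)=K(t)|\sum_{n\le L}f(n)n^{-\ii t}|^2\ge0$.
Termwise integration, using \eqref{defa} and \eqref{orth}, gives
\begin{equation}\label{exact}
\int_{\mathbb R}W(t)\sd t=1,\qquad\int_{\Im z=-3/2}F(z)W(z)\sd z=Q(f).
\end{equation}
On $\Omega$, the double sum has modulus at most $L^{3/2}(\sum_{n\le L}|f(n)|)^2\le L^{5/2}$, and so
\[
W(z)\ll|z-3T/2|^{-2}\qquad(z\in\Omega).
\]
Since $F\ll1$ on $\Im z=-\frac32$, we may restrict both integrals in \eqref{exact} to $T\le\Re z\le2T$ at the cost of $O(1/T)$.

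Now apply Cauchy's theorem to $FW$ on the rectangle $T\le\Re z\le2T$, $-\frac32\le\Im z\le0$.
The singularities on the top side are logarithmic, so small indentations around them contribute nothing in the limit.
The vertical sides lie in $\Omega$, and they contribute $O(T^{-2}\log T)$ by \eqref{classical}.
Taking real parts, we obtain
\[
\int_T^{2T}\pm(S(t+h)-S(t))W(t)\sd t=\Re Q(f)+O\Big(\frac1T\Big),\qquad\int_T^{2T}W(t)\sd t=1+O\Big(\frac1T\Big).
\]
The proposition follows, because $W(t)\ge0$ and the supremum is $O(\log T)$ by \eqref{classical}.
\qed

\section{\textbf{Proof of Theorem \ref{T1}}}\label{S4}

Let $h$ and $H$ be as in Theorem \ref{T1}, with $C$ large and $c$ small. Then $C\le H\le\log T$ and $h\log H\le c$. Put
\[
A=\sum_{p\le T}\frac{|a(p)|^2}{\log p},\qquad B=\sum_{p\le T}|a(p)|^2,
\]
and let $x$ be the positive solution of
\begin{equation}\label{defx}
Ax^2+x\sqrt B=\log L.
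\end{equation}
We define a multiplicative function $f$, supported on the divisors of $\prod_{p\le T}p$, by
\[
f(p)=\frac{x\,a(p)}{\log p}\qquad(p\le T).
\]
In view of Proposition \ref{P2}, Theorem \ref{T1} is a consequence of the next estimate.

\begin{proposition}\label{P3}
For this $f$, the number $Q(f)$ is real and
\[
Q(f)\ge\big(1+O(h\log H)\big)\sqrt{H/\pi}+O\big(\sqrt{\log H}\big).
\]
\end{proposition}

We use two elementary lemmas.
The first is a standard inequality of Chebyshev--Cantelli type.

\begin{lemma}\label{cheb}
Let $\delta>0$, and let $X$ be a real random variable with mean $\alpha$ and variance at most $\delta^2$.
If $b\ge\alpha+\delta$, then $\EE[X\mid X\le b]\ge\alpha-\delta$.
\end{lemma}

\begin{proof}
With $Y=X-\alpha$, we have
\[
(Y+\delta)\mathbf 1_{X\le b}\ge\frac{\delta^2-Y^2}{2\delta}.
\]
Indeed, if $X\le b$, then the left side exceeds the right by $(Y+\delta)^2/(2\delta)$.
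Otherwise $Y>\delta$, and the right side is negative.
Taking expectations gives $\EE[(Y+\delta)\mathbf 1_{X\le b}]\ge0$, as required.
\end{proof}

\begin{lemma}\label{primes}
We have $A=\frac h\pi(1+O(h+1/H))$ and $B\ll\log H$.
\end{lemma}

\begin{proof}
By \eqref{defa},
\begin{equation}\label{ap}
|a(p)|^2=\frac{4\sin^2(\frac h2\log p)}{\pi^2p}\le\frac{\min\{1,h\log p\}^2}p.
\end{equation}
Mertens' estimates therefore give
\[
B\le h\sum_{p\le e^{1/h}}\frac{\log p}p+\sum_{e^{1/h}<p\le T}\frac1p\ll\log H.
\]
Next, let $g(v)=4v^{-2}\sin^2(v/2)$.
Then $\int_0^\infty g(v)\sd v=\pi$, and both $g(v)$ and $g'(v)$ are $O(1/(1+v^2))$.
Since $\sum_{h\log p\le v}(\log p)/p=v/h+O(1)$ for $v\ge0$, partial summation gives
\[
A=\frac{h^2}{\pi^2}\sum_{p\le T}\frac{\log p}p\,g(h\log p)
=\frac h{\pi^2}\int_0^Hg(v)\sd v+O(h^2)
=\frac h\pi+O\Big(\frac hH+h^2\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
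Choose an integer $n$ at random from the finite support of $f$, with probability proportional to $|f(n)|^2$, and let $X=\log n$.

Every $n$ in the support is square-free, and $a$ vanishes off the prime powers. For such $n$ we therefore have
\[
\sum_{km=n}a(k)f(m)=\sum_{p\mid n}\frac{\log p}x\,f(p)f(n/p)=\frac{\log n}x\,f(n).
\]
Multiplying by $\overline{f(n)}$ and summing over $n\le L$, we obtain the identity
\begin{equation}\label{identity}
Q(f)=\frac1x\cdot\frac{\sum_{n\le L}|f(n)|^2\log n}{\sum_{n\le L}|f(n)|^2}=\frac1x\,\EE[X\mid X\le\log L].
\end{equation}

Since $f$ is multiplicative, the events $p\mid n$ are independent, with probabilities $|f(p)|^2/(1+|f(p)|^2)$.
Hence $X=\sum_{p\mid n}\log p$ has variance at most $\sum_p|f(p)|^2\log^2p=Bx^2$, and its mean is
\[
\alpha=\sum_p\frac{|f(p)|^2\log p}{1+|f(p)|^2}=Ax^2-D,\qquad\text{where}\quad D=\sum_p\frac{|f(p)|^4\log p}{1+|f(p)|^2}\ge0.
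\]
Take $\delta=x\sqrt B$. By \eqref{defx}, we have $\alpha+\delta=\log L-D\le\log L$.
Thus \eqref{identity} and Lemma \ref{cheb} give
\begin{equation}\label{lower}
Q(f)\ge\frac{\alpha-\delta}x=\frac{\log L-D}x-2\sqrt B.
\end{equation}

It remains to bound $x$ and $D$.
By \eqref{defx} and Lemma \ref{primes}, $x^2\le(\log L)/A\ll(\log T)/h$.
Hence \eqref{ap} gives $|f(p)|^2\le x^2h^2/p\ll H/p$, and so
\[
D\ll H\sum_{p\le H}\frac{\log p}p+H^2\sum_{p>H}\frac{\log p}{p^2}\ll H\log H.
\]
Consequently $D/\log L\ll h\log H\le c$, and in particular $D\le\log L$.
We may therefore insert $1/x\ge\sqrt{A/\log L}$ into \eqref{lower}, which gives
\[
Q(f)\ge\big(1+O(h\log H)\big)\sqrt{A\log L}-2\sqrt B.
\]
Finally, $(\log\log T)/\log T\le(\log H)/H$ because $e\le H\le\log T$. By Lemma \ref{primes} and the definition of $L$, it follows that
\[
A\log L=\frac H\pi\Big(1+O\Big(h+\frac{\log H}H\Big)\Big),\qquad B\ll\log H.
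\]
This proves Proposition \ref{P3}, and with it Theorem \ref{T1}.
\end{proof}

\section{\textbf{Proof of Theorem \ref{T2}}}\label{S5}

Let $C_1$ be a large constant, and fix $r$ large in terms of $C_1$. For either sign, put
\[
\theta=1\mp\frac{\sqrt{2r}-C_1\sqrt{\log r}}r,\qquad h=\frac{2\pi r\theta}{\log T}.
\]
Then $|\theta-1|\le\sqrt{2/r}$ and $H=2\pi r\theta$, so that $\sqrt{H/\pi}=\sqrt{2r}+O(1)$.
As $T\to\infty$, the number $H$ stays fixed and $h\to0$.
For all large $T$, Theorem \ref{T1} therefore gives
\[
\sup_{T\le t\le2T}\{\pm(S(t+h)-S(t))\}\ge\sqrt{2r}+O\big(\sqrt{\log r}\big),
\]
with an implied constant that does not depend on $C_1$.
If $C_1$ is large enough, the right side is at least $\sqrt{2r}-C_1\sqrt{\log r}+2=\pm r(1-\theta)+2$.
Both inequalities of Theorem \ref{T2} now follow from Proposition \ref{P1}.
\qed

\end{document}
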